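\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ra}{\mathrm{Ra}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\sa}{\mathsf a}
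\newcommand{\sk}{\mathsf k}
\newcommand{\sh}{\mathsf h}
\newcommand{\bj}{\mathbf j}

\title{Spontaneous Fingering and Non-Uniqueness for the\\ Ternary Maxwell--Stefan Diffusion Couple}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the planar Riemann problem, or diffusion couple, for ideal Maxwell--Stefan diffusion of three species with constant positive frictions. The ternary system is globally well posed for regular data. We prove that its Riemann problem is nevertheless not uniquely solvable in any dimension $d\ge2$. For an open set of frictions and end states, described by a Rayleigh-type number, the planar similarity solution coexists with a continuum of non-planar ones. All of them are uniformly positive and smooth for positive times. Such end states exist whenever the frictions $\alpha<\beta<\gamma$ satisfy $\gamma(\beta-\alpha)^2\ge C_0\beta^3$, with an absolute constant $C_0$. The number of species is minimal. In root coordinates the slow diffusion layer obeys a perturbed porous-medium convection equation. Its linearization amplifies tangential modes only transiently, and no unstable eigenvalue is used. Instead, a Carleman estimate locates the approximate kernel, an adjoint quasimode gives the quadratic term a sign there, and a degree argument produces the non-planar profile. A localized relative-entropy estimate transfers the result to bounded domains with no-flux conditions. For the same frictions, weak solutions are then non-unique for a dense set of initial data and unique for a residual set.
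\end{abstract}

\section{Introduction and main results}

\subsection{Maxwell--Stefan diffusion and the diffusion couple}

In a mixture of three or more species, the flux of each constituent depends on the concentration gradients of the others. The Maxwell--Stefan equations account for this coupling through pairwise friction; see \cite{TK,Bothe2011}. For an ideal isothermal and isobaric mixture at rest, the fractions $y_i\ge0$, $\sum_iy_i=1$, and the fluxes $J_i$ satisfy
\begin{equation}\label{eq:MS}
 \partial_ty_i+\Div J_i=0,\qquad
 \nabla y_i=\sum_{j\ne i}f_{ij}(y_iJ_j-y_jJ_i),\qquad
 \sum_{i=1}^NJ_i=0,
\end{equation}
with constant frictions $f_{ij}=f_{ji}>0$.

The basic initial-value problem brings two homogeneous mixtures into contact along a plane:
\begin{equation}\label{eq:step}
 y(0,x)=y^-\quad(x_1<0),\qquad y(0,x)=y^+\quad(x_1>0).
\end{equation}
This is the configuration of the Loschmidt tube and of the diffusion couple, by which multicomponent diffusion is commonly measured \cite{AT,TK}. Equations and datum are invariant under parabolic scaling and under translations along the plane, so the solution is taken to be a function of $x_1/\sqrt t$. That inference rests on uniqueness. We show that it fails already for three species.

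\subsection{Main result and proof structure}

Let $N=3$ and write $\alpha=f_{12}<\beta=f_{13}<\gamma=f_{23}$. At a positive composition, the constrained friction operator has two eigenvalues $u\in(\alpha,\beta)$ and $v\in(\beta,\gamma)$, called the roots. For end states $y^\pm$ with roots $(u_\pm,v_\pm)$, put
\begin{equation}\label{eq:Ra}
 \Delta_u:=\frac{u_+-u_-}{u_-},\qquad
 \Delta_v:=\frac{v_--v_+}{v_-},\qquad
 \Ra:=\frac{\Delta_u\Delta_v}{4\pi}\sqrt{\frac{v_-}{u_-}}.
\end{equation}
The main result, Theorem~\ref{thm:couple}, assumes that $\Ra$ exceeds an absolute threshold and that $\Delta_u,\Delta_v$ are positive and small, depending on an upper bound for $\Ra$. Then \eqref{eq:MS}--\eqref{eq:step} has, besides a planar solution $\overline Y(x_1/\sqrt t)$, the solutions
\[
 Y\Bigl(\frac{x_1}{\sqrt t},\frac{x_2-h}{\sqrt t}\Bigr),\quad h\in\R,
 \qquad\text{where}\quad 0\ne Y-\overline Y\in H^2(\R^2).
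\]
They are smooth for $t>0$ and uniformly positive. A disturbance of the front can thus emerge at any position $h$ although the datum contains none. By Corollary~\ref{cor:frictions}, suitable end states exist whenever
\begin{equation}\label{eq:contrast}
 \gamma(\beta-\alpha)^2\ge C_0\beta^3,
\end{equation}
where $C_0$ is an absolute constant.

Theorem~\ref{thm:bounded} treats bounded domains with no-flux conditions. Every datum that coincides with such a step in one ball, however small, generates a continuum of global weak solutions. Each satisfies the entropy inequality and is a limit of global strong solutions. Under \eqref{eq:contrast}, non-uniqueness therefore holds for a dense set of data, while uniqueness holds for a residual set (Corollary~\ref{cor:dense}). Since the binary system is the heat equation, three is the smallest number of species for which uniqueness can fail.

The proof has three parts. First, for $v\gg u$ the root $u$ varies in a thin layer that is carried along by the diffusion front of $v$, and $u$ acts as a resistivity for the flux of $v$. The layer is governed to leading order by Darcy convection with Rayleigh number $\Ra$. Second, we construct a non-trivial similarity solution of this layer equation in a way that tolerates small Lipschitz perturbations, and hence applies to the exact system. Third, a weighted relative-entropy estimate shows that data outside a ball have an exponentially small effect near its center.

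\subsection{Relation to existing theory}

Local strong well-posedness of \eqref{eq:MS} is due to Bothe \cite{Bothe2011} and to Herberg, Meyries, Pr\"uss, and Wilke \cite{HMPW}. Boudin, Grec, and Salvarani obtained global smooth solutions for three species with two equal frictions \cite{BGS}. Bothe introduced root coordinates and proved large-data global strong solvability for additive frictions $f_{ij}=g_i+g_j$ \cite{BotheAdd}, for arbitrary ternary frictions \cite{BotheTern}, and for an affine Darken class \cite{BotheDarken}. These theorems concern data in a trace space embedded in $C^1$, which excludes \eqref{eq:step}. The root equations of \cite{BotheAdd,BotheTern} are our starting point.

For measurable data, J\"ungel and Stelzer constructed global weak solutions \cite{JS}, leaving their uniqueness open. Huo, J\"ungel, and Tzavaras proved weak--strong uniqueness \cite{HJT}; see \cite{GHJ} for extensions. Georgiadis, Kim, and Tzavaras proved uniqueness for bounded fluxes \cite{GKT}. Together, \cite{BotheTern} and \cite{HJT} give uniqueness of ternary weak solutions for regular positive data. Our results show that this does not extend to piecewise constant data, even among smooth positive solutions with fluxes of order $t^{-1/2}$. Non-uniqueness for a different cross-diffusion system, which has advection and is not parabolic, was shown by Carrillo, J\"ungel, Skrzeczkowski, and Yao \cite{CJSY}.

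The mechanism is the fingering instability of Saffman and Taylor \cite{ST}, in the miscible form studied by Tan and Homsy \cite{TH}. Without diffusion, Sz\'ekelyhidi obtained non-unique solutions from a flat unstable interface by convex integration \cite{Sz}. The use of forward self-similar solutions to disprove uniqueness follows Jia and \v Sver\'ak \cite{JiaS} and Albritton, Bru\'e, and Colombo \cite{ABC}, who also localized their solutions to bounded domains \cite{ABCglue}. Those arguments rely on spectral instability. Ours combines transient growth with nonlinear feedback, a mechanism proposed for shear flows by Trefethen, Trefethen, Reddy, and Driscoll \cite{TTRD}. Transfer from high to low frequencies also underlies the Navier--Stokes example of Coiculescu and Palasek \cite{CP}.

\subsection{Transient amplification and the degree argument}

In similarity variables $(x,z)$, normal and tangential to the front, a perturbation $\theta$ of the layer satisfies to leading order
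\begin{equation}\label{eq:layer}
 \cL\theta+\cN(\theta)=0.
\end{equation}
Here, with $g:=e^{-x^2/4}$, $T:=\partial_z^2\Delta^{-1}$, and $R\approx\Ra$,
\begin{gather*}
 \cL_0:=-\Delta-\tfrac12(x\partial_x+z\partial_z),\qquad \cL:=\cL_0-RgT,\\
 \cN(\theta):=U[\theta]\cdot\nabla\theta,\qquad
 U[\theta]:=\nabla\Delta^{-1}\partial_x\theta-\theta e_1 .
\end{gather*}
The field $U[\theta]$ is divergence free, and $U_1[\theta]=-T\theta$.

The drift $z\partial_z$ carries every Fourier mode to higher tangential frequency. On its way the mode is strongly amplified, and eventually it is damped. Accordingly $\cL$ is invertible, but its inverse is exponentially large in $R$. We show that a function nearly annihilated by $\cL$ is a packet of fine fingers near $z=0$. The convective flux of such a packet across the layer has a sign. This sign is detected by a function $\Psi$ that is nearly annihilated by the adjoint of $\cL$. The degree of \eqref{eq:layer} then vanishes on a suitable small ball, whereas the trivial solution has index $\pm1$. The first step is a form of the logarithmic convexity of Agmon and Nirenberg \cite{AN}. The last is the device used for superlinear elliptic problems, as in \cite{BT}, with the approximate kernel in place of a positive cone.

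\subsection{Framework and organization}

The open and closed composition simplices are $\cS^\circ$ and $\overline\cS$. Section~\ref{sec:roots} introduces the layer variables. Sections~\ref{sec:linear}--\ref{sec:degree} treat \eqref{eq:layer}; there $c,C>0$ denote absolute constants. Section~\ref{sec:reduction} reduces the exact system to a perturbation of \eqref{eq:layer}. In Sections~\ref{sec:roots} and~\ref{sec:reduction} we assume $1\le R\le R_1$, and constants may depend on $R_1$. The main theorems are proved in Sections~\ref{sec:couple} and~\ref{sec:bounded}.

\section{Root coordinates and the planar profile}\label{sec:roots}

\subsection{Equations in root variables}

Put $\mathsf l=(\alpha+\beta,\alpha+\gamma,\beta+\gamma)$ and $\mathsf p=(\alpha\beta,\alpha\gamma,\beta\gamma)$. Then $\Lambda=\mathsf l\cdot y$ and $\Pi=\mathsf p\cdot y$ are affine coordinates on the simplex. Let $u<v$ be the zeros of $\lambda^2-\Lambda\lambda+\Pi$. Evaluating this polynomial at $\gamma,\beta,\alpha$ gives
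\begin{equation}\label{eq:inverse}
 y_1=\frac{(\gamma-u)(\gamma-v)}{(\gamma-\alpha)(\gamma-\beta)},\quad
 y_2=\frac{(\beta-u)(v-\beta)}{(\beta-\alpha)(\gamma-\beta)},\quad
 y_3=\frac{(u-\alpha)(v-\alpha)}{(\beta-\alpha)(\gamma-\alpha)}.
\end{equation}
Thus $y\mapsto(u,v)$ is a diffeomorphism of $\cS^\circ$ onto $(\alpha,\beta)\times(\beta,\gamma)$.

\begin{proposition}[Root system, {\cite{BotheTern}}]\label{prop:roots}
For smooth $y$ with values in $\cS^\circ$, system \eqref{eq:MS} is equivalent to
\begin{equation}\label{eq:roots}
\begin{aligned}
 v\,\partial_tu&=\Delta u+\Bigl(\frac1u+\frac{u+v}{v(v-u)}\Bigr)\nabla u\cdot\nabla v,\\
 \partial_tv&=\Div\frac{\nabla v}{u}-\frac{u+v}{uv(v-u)}\nabla u\cdot\nabla v .
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
One has $f_{ij}(\mathsf l_i-\mathsf l_j)=\mathsf p_i-\mathsf p_j$ and $f_{ij}(\mathsf p_i-\mathsf p_j)=\mathsf p_i\mathsf l_j-\mathsf p_j\mathsf l_i$. The flux law therefore reads $\nabla\Lambda=-\mathsf p\cdot J$ and $\nabla\Pi=\Pi\,\mathsf l\cdot J-\Lambda\,\mathsf p\cdot J$. Since $\Lambda=u+v$ and $\Pi=uv$, the balance laws become
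\[
 \partial_t(uv)=\Delta(u+v),\qquad
 \partial_t(u+v)=\Div\Bigl(\frac{\nabla u}v+\frac{\nabla v}u\Bigr).
\]
Solving for $\partial_tu$ and $\partial_tv$ gives \eqref{eq:roots}.
\end{proof}

System \eqref{eq:roots} does not contain the frictions, and it makes sense whenever $0<u<v$. It is invariant under
\begin{equation}\label{eq:scaling}
 (u,v)(t,x)\longmapsto u_*\,(u,v)(t/u_*,x),\qquad u_*>0.
\end{equation}

\subsection{Similarity variables in the slow layer}

Let $\delta,\eta>0$ be small, and put $\eps:=\delta\eta$. For $(u,q)$ near $(1,1)$ define
\[
 \sk:=\frac{q+\eps^2u}{q(q-\eps^2u)},\qquad
 \sa:=\frac{1+\eps^2u\sk}{q},\qquad \sa_0:=\sa(1,1),\qquad X_0:=2\eta\sa_0 .
\]
We seek solutions of \eqref{eq:roots} that depend only on $X=(x_1,x_2)/\sqrt t$, and write
\[
 X=X_0e_1+\eps\xi,\qquad u=1+\delta\Theta(\xi),\qquad v=\eps^{-2}q(\xi),\qquad
 \bj:=-\frac{\nabla q}{\eps\eta u}.
\]
From here to the end of Section~\ref{sec:reduction}, derivatives refer to $\xi=(x,z)\in\R^2$. Since $t\partial_t=-(2\eps)^{-1}X\cdot\nabla$, system \eqref{eq:roots} becomes
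\begin{align}
 q^{-1}\Delta\Theta+\tfrac12\xi\cdot\nabla\Theta
   &=\delta^{-1}(\sa\,\bj-\sa_0e_1)\cdot\nabla\Theta,\label{eq:S1}\\
 \Div\bj+\tfrac\eps2uX\cdot\bj&=\eps^2\delta\,\sk\,\nabla\Theta\cdot\bj.\label{eq:S2}
\end{align}

\begin{lemma}[Planar profile]\label{lem:planar}
Let $1\le R\le R_1$ and let $\delta,\eta$ be sufficiently small. Then \eqref{eq:S1}--\eqref{eq:S2} has a smooth solution $(\bar\Theta(x),\bar q(x))$, with $\bar\bj=\bar\jmath e_1$, such that $\bar\Theta(0)=0$, $\bar\Theta'(0)=R$, and $\bar q(0)=\bar\jmath(0)=1$. With $\omega:=\delta^{-1}(\bar\sa\bar\jmath-\sa_0)$,
\begin{gather}
 0<\bar\Theta'\le Re^{-x^2/5},\qquad |\bar\Theta''|\le C|x|e^{-x^2/5},\qquad
 |\bar\Theta'-Rg|\le C\eta x^2e^{-x^2/5},\label{eq:planar1}\\
 0<\bar\jmath\le Ce^{-(\eps x)^2/5},\quad |\bar\jmath'|+|\bar q'|\le C\eps,\quad
 |\bar q-1|\le C\eta,\quad |\omega|\le C\eta|x|.\label{eq:planar2}
\end{gather}
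The limits $\bar u(\pm\infty)$ and $\bar q(\pm\infty)$ depend continuously on $(R,\delta,\eta)$, and
\begin{equation}\label{eq:jumps}
 \frac{\bar u(\infty)-\bar u(-\infty)}{2\sqrt\pi R\delta}=1+O(\eta),\qquad
 \frac{\bar q(-\infty)-\bar q(\infty)}{2\sqrt\pi\,\eta}=1+O(\delta+\eta).
\end{equation}
\end{lemma}

\begin{proof}
The equations form the initial-value problem
\[
 \bar\Theta''=-\bar q\bigl(\tfrac x2-\omega\bigr)\bar\Theta',\qquad
 \bar q'=-\eps\eta\bar u\bar\jmath,\qquad
 \bar\jmath'=\bigl(-\tfrac\eps2\bar u(X_0+\eps x)+\eps^2\delta\bar\sk\bar\Theta'\bigr)\bar\jmath,
\]
with $\omega(0)=0$ and $\omega'(0)=O(\eta)$. Consider the maximal interval around $0$ on which $|\bar u-1|$, $|\bar q-1|$, and $|\omega'|$ are less than $1/100$. There the first equation gives $0<\bar\Theta'\le Re^{-x^2/5}$, so that $|\bar u-1|\le C\delta$. The third equation gives the bounds for $\bar\jmath$ and $\bar\jmath'$, and the second gives those for $\bar q$. Since $\partial_u\sa=O(\eps^2)$, we obtain $|\omega'|\le C\eps/\delta=C\eta$. For small $\delta,\eta$ the interval is therefore $\R$.

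Now $|\bar q(x/2-\omega)-x/2|\le C\eta|x|$, which gives the rest of \eqref{eq:planar1}. Moreover,
\[
 \log\bar\jmath=-(\eps x)^2/4+O\bigl((\delta+\eta)(1+(\eps x)^2)\bigr).
\]
Integration yields \eqref{eq:jumps}. Continuity of the limits follows from continuous dependence for ordinary differential equations and the Gaussian bounds.
\end{proof}

\section{The linearized layer operator}\label{sec:linear}

Let $\cH_1:=L^2(\R;g^{-1}\dd x)$, with scalar product $\langle\cdot,\cdot\rangle$. The operator $S:=-\partial_x^2-\frac x2\partial_x$ is self-adjoint on $\cH_1$, with $\langle S\phi,\phi\rangle=\|\phi'\|_{\cH_1}^2$. Multiplication by $g^{-1/2}$ turns it into the harmonic oscillator $-\partial_x^2+x^2/16+1/4$. Hence $S\ge\frac12$, and $S\ge1$ on odd functions. We use the real spaces
\[
 \cH:=L^2(\R_z;\cH_1),\qquad
 \cX:=\{\theta\in\cH:\ S\theta,\ \partial_z^2\theta,\ z\partial_z\theta\in\cH\}.
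\]
The norm of $\cX$ controls $x^2\theta$, $x\nabla\theta$, and $\nabla^2\theta$ in $\cH$. The embedding $H^1(\R^2)\subset L^4$, applied to $V$ and to $g^{-1/2}\nabla\theta$, gives
\begin{equation}\label{eq:product}
 \|V\cdot\nabla\theta\|_\cH\le C\|V\|_{H^1}\|\theta\|_\cX .
\end{equation}
In particular, $\cN:\cX\to\cH$ is a bounded quadratic map. The unweighted $L^2$ norm is denoted by $\|\cdot\|_2$, and integrals are taken with respect to Lebesgue measure.

Let $\hat\theta(x,\kappa)$ be the unitary Fourier transform in $z$. For $\kappa>0$ put
\[
 \kappa^2=e^s,\qquad w(s):=\kappa^{1/2}\hat\theta(\cdot,\kappa).
\]
Then $\|\theta\|_\cH=\|w\|$, where $\|w\|$ is the norm of $L^2(\R_s;\cH_1)$. The function $\cL\theta$ corresponds to
\begin{equation}\label{eq:evolution}
 f=w'+A(s)w,\qquad A(s):=S+\tfrac14+\kappa^2-RgT_\kappa .
\end{equation}
Here $T_\kappa=\kappa^2(\kappa^2-\partial_x^2)^{-1}$ is convolution with $\frac\kappa2e^{-\kappa|x|}$. The operator $gT_\kappa$ is self-adjoint on $\cH_1$, with quadratic form $\int\bar\phi\,T_\kappa\phi\dd x$. This form increases with $\kappa$, and $\|\phi\|_{L^1}^2\le2\sqrt\pi\|\phi\|_{\cH_1}^2$. Therefore
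\begin{equation}\label{eq:Tbounds}
 0\le gT_\kappa\le\min\{1,\sqrt\pi\kappa\},\qquad A'(s)\le\kappa^2 .
\end{equation}

Suppose that $W'$ and $(S+\kappa^2)W$ lie in $L^2(\R;\cH_1)$. Let $\varphi$ be smooth and real, and assume that $W$ has compact support or that $\varphi=0$. Expanding the square and integrating the cross term by parts gives
\begin{equation}\label{eq:commutator}
 \|W'+(A-\varphi')W\|^2\ge\|W'\|^2+\|(A-\varphi')W\|^2
 +\int(\varphi''-\kappa^2)\|W\|_{\cH_1}^2\dd s .
\end{equation}

\begin{lemma}[Invertibility and compactness]\label{lem:invertible}
The operators $\cL_0,\cL:\cX\to\cH$ are isomorphisms, and $gT:\cX\to\cH$ is compact. With $\kappa_0:=1/(8R)$, every solution of \eqref{eq:evolution} satisfies
\begin{equation}\label{eq:verylow}
 \|\mathbf 1_{\{\kappa\le\kappa_0\}}w\|\le2\|f\|.
\end{equation}
\end{lemma}

\begin{proof}
For $R=0$ one has $A^2\ge(\frac34+\kappa^2)^2\ge3\kappa^2$. Thus \eqref{eq:commutator} gives $\|f\|^2\ge\|w'\|^2+\frac23\|Aw\|^2$, and $\cL_0$ is bounded below. Its range is dense: Duhamel's formula solves \eqref{eq:evolution} when $f$ is smooth, compactly supported in $s$, and takes values in a finite span of eigenfunctions of $S$.

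Fix a smooth function $0\le\chi_0\le1$ with $\chi_0=0$ on $[0,1]$ and $\chi_0=1$ on $[2,\infty)$. For $\nu>0$, the multiplier $\chi_0(|D_z|/\nu)$ maps $\cX$ boundedly into the space of $\theta\in\cH$ with $\nabla\theta,x\theta,z\theta\in\cH$. This space is compactly embedded in $\cH$. On the complementary frequencies, $gT$ has norm at most $2\sqrt\pi\nu$. Hence $gT$ is a norm limit of compact operators.

For $\kappa\le\kappa_0$ one has $A\ge\frac12$. Multiplying \eqref{eq:evolution} by $w$ and integrating over this half-line gives \eqref{eq:verylow}. If $f=0$, then $w$ vanishes for $\kappa\le\kappa_0$, and hence everywhere by Gronwall's lemma, since $A\ge-R$. So $\cL$ is injective, and the Fredholm alternative applies.
\end{proof}

From now on we use the norm $\|\theta\|_\cX:=\|\cL_0\theta\|_\cH$.

\section{Concentration of the approximate kernel}\label{sec:kernel}

Set
\[
 K:=R^{9/20},\qquad \tau:=\exp(-R^{19/20}),\qquad \theta^\sharp:=\chi_0(|D_z|/K)\theta .
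\]

\begin{proposition}[Finger packets]\label{prop:packet}
Let $R$ be sufficiently large, and let $\theta\in\cX$ satisfy $\|\theta\|_\cH=1$ and $\|\cL\theta\|_\cH\le\tau$. Then
\begin{equation}\label{eq:packet}
 \|\theta-\theta^\sharp\|_\cH\le e^{-K^2},\qquad
 \|z\theta^\sharp\|_\cH\le\frac{C\sqrt R}{K},\qquad
 \int g\,\theta\,T\theta\ge\frac{K^4}{R^2}.
\end{equation}
\end{proposition}

\begin{proof}
Let $e^{s_0}=\kappa_0^2$ and $e^{s_1}=16K^2$. Choose a cutoff $\chi(s)$, with $|\chi'|\le2$, that equals one on $[s_0,s_1]$ and is supported in $[s_0-1,s_1+1]$. Put
\[
 \varphi:=2\kappa^2-70K^2\log(\kappa^2/K^2),\qquad W:=e^\varphi\chi w .
\]
Since $\varphi''=2\kappa^2$, inequality \eqref{eq:commutator} gives the Carleman estimate
\[
 \|\kappa e^\varphi\chi w\|\le\|e^\varphi(\chi f+\chi'w)\| .
\]
On the support of $\chi$ one has $\varphi\le CK^2\log R$. By \eqref{eq:verylow}, the term $\chi f$ and the left part of $\chi'w$ therefore contribute at most $Ce^{CK^2\log R}\tau$. On $[s_1,s_1+1]$ one has $\varphi\le(87-70\log16)K^2$, whereas $\varphi\ge-70K^2\log4$ for $\kappa\le2K$. Since $70\log4>97$, it follows that
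\begin{equation}\label{eq:low}
 \|\mathbf 1_{\{\kappa\le2K\}}w\|
 \le2\tau+CR\bigl(e^{CK^2\log R}\tau+e^{-10K^2}\bigr)\le e^{-K^2}
\end{equation}
for large $R$. This proves the first assertion.

Testing $\cL\theta$ with $\theta$, in $\cH$ and in $L^2(\R^2)$, gives
\begin{align*}
 \|\nabla\theta\|_\cH^2+\tfrac14&\le R\int\theta\,T\theta+\tau\le R\|\theta\|_2^2+\tau,\\
 \|\nabla\theta\|_2^2+\tfrac12\|\theta\|_2^2&\le R\int g\,\theta\,T\theta+\tau .
\end{align*}
The first line and \eqref{eq:low} imply $K^2\le\|\kappa w\|^2\le R\|\theta\|_2^2\le R$. Using \eqref{eq:low} once more,
\[
 \|\partial_z\theta\|_2^2\ge4K^2\bigl(\|\theta\|_2^2-e^{-2K^2}\bigr)\ge2K^4/R .
\]
The second line now yields the third assertion.

Finally, \eqref{eq:commutator} with $\varphi=0$ gives $\|w'\|^2\le\tau^2+\|\kappa w\|^2\le2R$. The function $\kappa\partial_\kappa\hat\theta$ corresponds to $2w'-w/2$, and $|\kappa|\ge K$ on the spectrum of $\theta^\sharp$. Hence $\|z\theta^\sharp\|_\cH\le CK^{-1}(\|w'\|+\|w\|)$, which proves the second assertion.
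\end{proof}

\section{An adjoint quasimode with positive normal slope}\label{sec:adjoint}

The packets of Proposition~\ref{prop:packet} are much narrower than $\sqrt R$. We now construct a test function that varies in $z$ on the scale $\sqrt R$ and, up to a small error, increases in $x$ along $z=0$.

\begin{proposition}[Adjoint quasimode]\label{prop:adjoint}
For sufficiently large $R$ there is a function $\psi(x,z)$, odd in $x$, such that $\Psi:=g\psi$ satisfies
\begin{equation}\label{eq:adjoint1}
 cR^{1/4}\le\|\Psi\|_\cH\le CR^{1/4},\qquad
 |\langle\cL\theta,\Psi\rangle_\cH|\le Ce^{-cR}\|\theta\|_\cH\quad(\theta\in\cX),
\end{equation}
and
\begin{equation}\label{eq:adjoint2}
 |\psi_x|+|\psi_{xx}|\le C,\qquad |\psi_{xz}|\le CR^{-1/2},\qquad
 \psi_x(x,0)\ge cg(x)-CR^{-1/2}.
\end{equation}
\end{proposition}

\begin{proof}
For $\sigma=-s\ge0$ put $\kappa=e^{-\sigma/2}\le1$ and $r:=R\kappa^2$. Let $\phi$ solve
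\begin{equation}\label{eq:phi}
 \partial_\sigma\phi=-(S+\kappa^2)\phi+RgT_\kappa\phi,\qquad \phi(0)=c_*xg,
\end{equation}
where $c_*>0$ is fixed below. On odd functions, $T_\kappa$ has the half-line kernel
\[
 G(x,x')=\kappa e^{-\kappa\max\{x,x'\}}\sinh(\kappa\min\{x,x'\}),\qquad x,x'>0,
\]
and
\begin{equation}\label{eq:G}
 \kappa^2\min\{x,x'\}e^{-\max\{x,x'\}}\le G(x,x')\le\kappa^2\min\{x,x'\}.
\end{equation}
Both $T_\kappa$ and $e^{-\sigma S}$ preserve the cone of odd functions that are nonnegative for $x>0$. Hence $\phi$ remains in this cone.

\emph{Step 1: growth of one moment.}
Let $\chi:=xg$ and $\mu:=\int_0^\infty\chi\phi\dd x$. For $x>0$ one has $\chi''-\frac x2\chi'=(\frac12x^2-2)\chi\ge-2\chi$. By \eqref{eq:G},
\[
 T_\kappa(g\chi)\ge c\kappa^2\min\{x,1\}e^{-x}\ge c_1\kappa^2\chi .
\]
Thus $\partial_\sigma\mu\ge(c_1r-4)\mu$. In particular $\mu>0$, and we choose $c_*$ so that $\mu=1$ at $r=1$. Since $\partial_\sigma=-r\partial_r$,
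\begin{equation}\label{eq:mu}
 \mu\le r^4e^{-c_1(r-1)}\quad(r\ge1),\qquad \mu\ge r^4\quad(r\le1).
\end{equation}
Evaluation at $r=R$ gives $c_*\le Ce^{-cR}$.

\emph{Step 2: the full norm.}
Write $n:=\|\phi\|_{\cH_1}$. H\"older's inequality gives
\[
 \int_0^\infty x\phi\dd x\le\mu^{1/4}\Bigl(\int_0^\infty xg^{-1/3}\phi\dd x\Bigr)^{3/4}\le C\mu^{1/4}n^{3/4}.
\]
By \eqref{eq:G}, $\int\phi\,T_\kappa\phi\le C\kappa^2\mu^{1/4}n^{7/4}$. Since $S\ge1$ on odd functions,
\[
 \partial_\sigma n\le-n+Cr\mu^{1/4}n^{3/4}\le C\min\{r^4\mu,\ rn\}.
\]
We use the first bound and \eqref{eq:mu} for $r\ge1$, and the second for $r\le1$. The result is
\begin{equation}\label{eq:phinorm}
 \|\phi\|_{\cH_1}\le Ce^{-cr},\qquad 0<r\le R .
\end{equation}

\emph{Step 3: the normal slope.}
Put $p:=\phi/g$ and $F:=R\,\partial_xT_\kappa\phi$. Then
\[
 \partial_\sigma p_x=\bigl(\partial_x^2-\tfrac x2\partial_x\bigr)p_x-(1+\kappa^2)p_x+F,\qquad p_x(0)=c_* .
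\]
The derivative $\partial_xG$ lies in $[\kappa^2e^{-x'},\kappa^2]$ for $x<x'$ and in $[-\kappa^3x',0]$ for $x>x'$. With $\Gamma(x):=\int_{|x|}^\infty e^{-x'}\phi\dd x'\ge0$, estimate \eqref{eq:phinorm} gives
\begin{equation}\label{eq:F}
 |F|\le Cre^{-cr},\qquad F\ge r\Gamma-CR^{-1/2}re^{-cr}.
\end{equation}
The operator $\partial_x^2-\frac x2\partial_x$ generates the Ornstein--Uhlenbeck semigroup $P_t$, with kernel
\[
 \bigl(4\pi(1-e^{-t})\bigr)^{-1/2}\exp\Bigl(-\frac{(x'-e^{-t/2}x)^2}{4(1-e^{-t})}\Bigr).
\]
It is positive, preserves constants, and satisfies $\|\partial_xP_tF\|_\infty\le Ct^{-1/2}\|F\|_\infty$. Duhamel's formula reads
\[
 p_x(\sigma)=m(\sigma,0)c_*+\int_0^\sigma m(\sigma,\sigma')P_{\sigma-\sigma'}F(\sigma')\dd\sigma',
 \qquad e^{-1-(\sigma-\sigma')}\le m(\sigma,\sigma')\le1 .
\]
Since $r\dd\sigma=-\mathrm dr$, it follows from \eqref{eq:F}, after decreasing $c$, that
\begin{equation}\label{eq:p}
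 |p_x|+|p_{xx}|\le Ce^{-cr},\qquad p_x\ge-CR^{-1/2}e^{-cr}.
\end{equation}
For $t\ge\log2$, symmetrizing the kernel in $x'$ and using that $\Gamma$ is even gives
\[
 P_t\Gamma(x)\ge cg(x)\int e^{-x'^2/2}\Gamma(x')\dd x'
 \ge cg(x)\int_0^\infty\min\{x',1\}e^{-x'}\phi\dd x'\ge c\mu g(x).
\]
By \eqref{eq:mu}, $\mu\ge1/16$ for $r\in[\frac12,1]$. Retaining the contribution of $\Gamma$ from this interval in Duhamel's formula, we obtain
\begin{equation}\label{eq:plower}
 p_x\ge cg-CR^{-1/2}\qquad\text{for }r\in[\tfrac18,\tfrac14].
\end{equation}

\emph{Step 4: superposition.}
Choose a smooth $0\le\vartheta(\kappa)\le1$ that equals one on $[0,\frac12]$ and vanishes near $1$. Define
\[
 \psi(x,z):=\sqrt R\int_0^1\vartheta\,p\cos(\kappa z)\dd\kappa .
\]
Since $\sqrt R\dd\kappa=\mathrm d\sqrt r$, the bounds \eqref{eq:adjoint2} follow from \eqref{eq:p} and \eqref{eq:plower}. In the variable $s$, the function $\Psi$ corresponds to $(\pi R/2)^{1/2}\vartheta e^{s/4}\phi$. Hence $\|\Psi\|_\cH^2=\pi R\int_0^1\vartheta^2n^2\dd\kappa$. This is comparable to $\sqrt R$, by \eqref{eq:phinorm}, \eqref{eq:mu}, and $n\ge c\mu$. Finally, \eqref{eq:phi} says that $(-\partial_s+A)(e^{s/4}\phi)=0$. After integration by parts in $\langle\cL\theta,\Psi\rangle_\cH$, only the term containing $\partial_s\vartheta$ remains. It is supported in $r\ge R/4$, so \eqref{eq:phinorm} gives \eqref{eq:adjoint1}.
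\end{proof}

\section{Non-trivial solutions of the perturbed layer equation}\label{sec:degree}

\begin{lemma}[Sign of the quadratic feedback]\label{lem:sign}
For sufficiently large $R$, every $\theta\in\cX$ with $\|\cL\theta\|_\cH\le\tau\|\theta\|_\cH$ satisfies
\[
 \langle\cN(\theta),\Psi\rangle_\cH\ge R^{-1/4}\|\theta\|_\cH^2 .
\]
\end{lemma}

\begin{proof}
Normalize $\|\theta\|_\cH=1$. Since $U=U[\theta]$ is divergence free and $\psi\theta\in H^1(\R^2)$,
\[
 \langle\cN(\theta),\Psi\rangle_\cH=-\int\theta\,U\cdot\nabla\psi
 =\int\psi_x\,\theta\,T\theta-\int\psi_z\,\theta\,U_2 .
\]
As $\psi$ is odd in $x$, \eqref{eq:adjoint2} gives $|\psi_z|\le CR^{-1/2}|x|$. The last integral is therefore $O(R^{-1/2})$. In the preceding one we replace $\theta$ by $\theta^\sharp$, and then $\psi_x(x,z)$ by $\psi_x(x,0)$. By \eqref{eq:packet} and \eqref{eq:adjoint2}, the errors are $O(e^{-K^2})$ and $O(R^{-1/2}\|z\theta^\sharp\|_2)=O(1/K)$.

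Write $\psi_x(x,0)=cg-CR^{-1/2}+a(x)$, where $a\ge0$ and $|a|+|a'|\le C$. For $|\kappa|\ge K$ put $\phi:=T_{|\kappa|}\hat\theta^\sharp$. Then $\hat\theta^\sharp=\phi-\kappa^{-2}\phi''$, and
\begin{align*}
 \operatorname{Re}\int a\,\hat\theta^\sharp\bar\phi\dd x
 &=\int a\bigl(|\phi|^2+\kappa^{-2}|\phi'|^2\bigr)\dd x
   +\kappa^{-2}\operatorname{Re}\int a'\phi'\bar\phi\dd x\\
 &\ge-\frac CK\int|\hat\theta^\sharp|^2\dd x .
\end{align*}
Integrating in $\kappa$ and using \eqref{eq:packet} again, we find
\[
 \langle\cN(\theta),\Psi\rangle_\cH\ge c\int g\,\theta\,T\theta-\frac CK
 \ge cR^{-1/5}-CR^{-9/20}\ge R^{-1/4}.\qedhere
\]
\end{proof}

We use the degree for maps $I-\mathcal F$, where $\mathcal F$ is the sum of a compact map and a strict contraction; see \cite{Nussbaum} or \cite[\S9]{Deimling}. It extends the Leray--Schauder degree, is additive, and vanishes in the absence of zeros. It is invariant under homotopies of such maps with a common contraction constant and without zeros on the boundary. Let $\mathbb B$ be the closed unit ball of $\cX$.

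\begin{proposition}[Robust existence]\label{prop:degree}
There is an absolute constant $R_0\ge1$ with the following property. For every $R_1>R_0$ there is $\ell>0$ such that, if $R\in[R_0,R_1]$ and $\cE:\mathbb B\to\cH$ satisfies $\cE(0)=0$ and $\operatorname{Lip}\cE\le\ell$, then
\begin{equation}\label{eq:perturbed}
 \cL\theta+\cN(\theta)+\cE(\theta)=0
\end{equation}
has a solution $\theta\in\mathbb B\setminus\{0\}$.
\end{proposition}

\begin{proof}
Let $\ell$ be the minimum of $e^{-R}$ and $1/(2\|\cL^{-1}\|)$ over $R\in[R_0,R_1]$. It is positive by Lemma~\ref{lem:invertible} and continuity in $R$. Put $\rho:=\tau^2$ and consider
\begin{equation}\label{eq:homotopy}
 \cL\theta+\cN(\theta)+\cE(\theta)+\lambda\Psi=0,\qquad \lambda\ge0,\quad \|\theta\|_\cX\le\rho .
\end{equation}
After application of $\cL_0^{-1}$, this equation has the form required for the degree. Indeed, $\cL_0^{-1}gT$ is compact, and $\cL_0^{-1}(\cN+\cE)$ has Lipschitz constant at most $C\rho+e^{-R}\le\frac12$ on this ball.

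Suppose that \eqref{eq:homotopy} has a solution with $\|\theta\|_\cX=\rho$. For large $R$ one has $\|\cN(\theta)+\cE(\theta)\|_\cH\le C\rho^2$. Pairing the equation with $\Psi$ and using \eqref{eq:adjoint1} gives $\lambda\|\Psi\|_\cH\le C\rho^2$. Hence $\|\cL\theta\|_\cH\le C\rho^2$, and
\[
 \rho=\|\cL_0\theta\|_\cH\le C\rho^2+R\|\theta\|_\cH .
\]
It follows that $\|\theta\|_\cH\ge\rho/(2R)$ and $\|\cL\theta\|_\cH\le CR\rho\|\theta\|_\cH\le\tau\|\theta\|_\cH$. Thus Lemma~\ref{lem:sign} applies. Pairing with $\Psi$ again and using $\lambda\ge0$, we obtain
\[
 \frac{\rho^2}{4R^{9/4}}\le\langle\cN(\theta),\Psi\rangle_\cH
 \le Ce^{-cR}\rho+CR^{1/4}e^{-R}\rho .
\]
Since $\rho=\exp(-2R^{19/20})$, this is impossible for $R\ge R_0$ if $R_0$ is large.

The degree on the ball of radius $\rho$ is therefore independent of $\lambda\ge0$. For large $\lambda$ there is no solution in the ball, so this degree is zero.

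Now choose $\rho'\in(0,\rho)$ so small that $\|\cL^{-1}(\cN+\cE)(\theta)\|_\cX<\rho'$ on the sphere of radius $\rho'$. Then $\cL\theta+t(\cN+\cE)(\theta)\ne0$ on this sphere for $0\le t\le1$. The degree on the smaller ball thus equals the Leray--Schauder index of the isomorphism $\cL_0^{-1}\cL$, which is $\pm1$. By additivity, \eqref{eq:perturbed} has a solution with $\rho'<\|\theta\|_\cX<\rho$.
\end{proof}

\section{From the root system to the layer equation}\label{sec:reduction}

\subsection{The pressure operator}

Let $\cP:=-\Delta-\frac{\eps^2}2\xi\cdot\nabla$, with $0<\eps\le1$. Let $\cY$ be the space $H^2(\R^2)$ with the norm $\|b\|_\cY:=\eps\|b\|_2+\|\nabla b\|_{H^1}$.

\begin{lemma}[Uniform pressure estimates]\label{lem:pressure}
For $F\in H^1(\R^2;\R^2)$ and $G\in L^2(\R^2)$, the equation $\cP b=\Div F+\eps G$ has a unique solution $b\in\cY$. Uniformly in $\eps$,
\begin{equation}\label{eq:pressure}
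 \|b\|_\cY\le C(\|F\|_{H^1}+\|G\|_2).
\end{equation}
Moreover, for $\theta\in\cX$ the function $b_\eps[\theta]:=-\cP^{-1}\partial_x\theta$ satisfies
\begin{equation}\label{eq:darcy}
 \|\nabla b_\eps[\theta]-\nabla\Delta^{-1}\partial_x\theta\|_{H^1}\le C\eps^{1/3}\|\theta\|_\cX .
\end{equation}
\end{lemma}

\begin{proof}
For Schwartz functions on $\R^2$,
\[
 \int b\,\cP b=\|\nabla b\|_2^2+\tfrac{\eps^2}2\|b\|_2^2,\qquad
 -\int\Delta b\,\cP b=\|\Delta b\|_2^2 .
\]
These identities give \eqref{eq:pressure}. In the Fourier variable $\zeta\in\R^2$, the operator is $|\zeta|^2+\eps^2+\frac{\eps^2}2\zeta\cdot\nabla_\zeta$. For right-hand sides in $C_c^\infty(\R^2\setminus\{0\})$, integration along rays from the origin produces a Schwartz solution. Existence follows by density. On each ray, homogeneous solutions are multiples of $|\zeta|^{-2}e^{-|\zeta|^2/\eps^2}$. They are not square integrable, which proves uniqueness.

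For $0<\nu\le1$ put $\theta^\nu:=\chi_0(|D|/\nu)\theta$ and $b^\nu:=\Delta^{-1}\partial_x\theta^\nu$. Since $\cH_1\subset L^1(\R)$, one has $\|\theta-\theta^\nu\|_{H^1}\le C\nu^{1/2}\|\theta\|_\cH$. Since $\xi\cdot\nabla\theta\in L^2$, one has $\|\xi\cdot\nabla b^\nu\|_2\le C\nu^{-1}\|\theta\|_\cX$. Now
\[
 \cP(b_\eps[\theta]-b^\nu)=-\partial_x(\theta-\theta^\nu)+\tfrac{\eps^2}2\xi\cdot\nabla b^\nu .
\]
By \eqref{eq:pressure}, the left side of \eqref{eq:darcy} is at most $C(\nu^{1/2}+\eps/\nu)\|\theta\|_\cX$. Take $\nu=\eps^{2/3}$.
\end{proof}

\subsection{Elimination of the fast root}

\begin{proposition}[Exact reduction]\label{prop:reduction}
Let $1\le R\le R_1$ and let $\delta,\eta$ be sufficiently small. There are maps $b:\mathbb B\to\cY$ and $\cE:\mathbb B\to\cH$ with
\[
 \|b[\theta]\|_\cY\le C,\qquad \cE(0)=0,\qquad
 \operatorname{Lip}\cE\le C(\delta+\eta+\eps^{1/3}),
\]
such that $\Theta=\bar\Theta+\theta$ and $q=\bar q-\eps^2b[\theta]$ solve \eqref{eq:S1}--\eqref{eq:S2} whenever $\theta\in\mathbb B$ solves \eqref{eq:perturbed}.
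\end{proposition}

\begin{proof}
Insert $\Theta=\bar\Theta+\theta$ and $q=\bar q-\eps^2b$. Then $u\bj=\bar u\bar\jmath e_1+\delta\nabla b$. Define
\[
 \widetilde U:=\nabla b-\theta e_1,\qquad
 V:=\frac{\nabla b-\bar\jmath\theta e_1}{u},\qquad
 W:=\sa V+\frac{\sa-\bar\sa}{\delta}\bar\jmath e_1 ,
\]
so that $\bj=\bar\jmath e_1+\delta V$ and $\delta^{-1}(\sa\bj-\sa_0e_1)=\omega e_1+W$. After subtraction of the planar equations, \eqref{eq:S1}--\eqref{eq:S2} become
\begin{align}
 \cL_0\theta+Rg\widetilde U_1+\widetilde U\cdot\nabla\theta&=E_1,\label{eq:A}\\
 \cP b+\partial_x\theta&=\Div(V-\widetilde U)+\eps E_2,\label{eq:B}
\end{align}
where
\begin{align*}
 E_1&=(q^{-1}-1)\Delta\theta+\frac{\eps^2b}{q\bar q}\bar\Theta''-\omega\,\partial_x\theta
   +(Rg-\bar\Theta')\widetilde U_1+(\widetilde U-W)\cdot(\bar\Theta'e_1+\nabla\theta),\\
 E_2&=\tfrac12X_0\partial_xb
   -\eps\bigl(\sk\,\nabla\theta\cdot\bj+\delta\sk\bar\Theta'V_1+(\sk-\bar\sk)\bar\Theta'\bar\jmath\bigr).
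\end{align*}

Let $C_1$ be a bound, uniform in $\eps$, for the norm of $b_\eps:\cX\to\cY$. We restrict $(\theta,b)$ to $\mathbb B\times\{\|b\|_\cY\le2C_1\}$. Call a map on this set \emph{small} if it vanishes at $(0,0)$ and has Lipschitz constant $O(\delta+\eta)$.

The space $\mathfrak M:=\{m\in L^\infty:\nabla m\in L^4+L^\infty\}$ is a Banach algebra. It contains $H^2$ and $W^{1,\infty}$, acts on $H^1(\R^2)$ by multiplication, and composition with smooth functions is locally Lipschitz on it. Note that $\|\eps b\|_{H^2}\le C\|b\|_\cY$. By Lemma~\ref{lem:planar}, the functions $u-1$ and $q-1$ have norm and Lipschitz constant $O(\delta+\eta)$ in $\mathfrak M$. The same then holds for $u^{-1}-1$, $q^{-1}-1$, and $\sa-1$. Since $\partial_u\sa=O(\eps^2)$ and $\eps/\delta=\eta$,
\[
 \delta^{-1}(\sa-\bar\sa)=\eps^2m_1\theta+\eta\,m_2\,\eps b,\qquad
 \sk-\bar\sk=\delta m_3\theta+\eps^2m_4b,
\]
where the $m_i$ are uniformly bounded and uniformly Lipschitz maps into $\mathfrak M$. Also $\|(\bar\jmath-1)\theta\|_{H^1}\le C\eps\|\theta\|_\cX$, because $|\bar\jmath-1|\le C\eps|x|$.

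It follows that $V-\widetilde U$ and $W-\widetilde U$ are small maps into $H^1$. Since $X_0=O(\eta)$, the map $E_2$ is small into $L^2$. Each term of $E_1$ is small into $\cH$, by \eqref{eq:planar1}, \eqref{eq:planar2}, and \eqref{eq:product}. Here we use that $x\partial_x\theta\in\cH$ and that $(1+x^2)g^{-1/2}e^{-x^2/5}$ is bounded.

By \eqref{eq:pressure} and the contraction principle, \eqref{eq:B} has a unique solution $b[\theta]$ in the chosen ball. The difference $b[\theta]-b_\eps[\theta]$ vanishes at $\theta=0$ and has Lipschitz constant $O(\delta+\eta)$. By \eqref{eq:darcy}, the map $\theta\mapsto\widetilde U-U[\theta]\in H^1$ therefore has Lipschitz constant $O(\delta+\eta+\eps^{1/3})$. Equation \eqref{eq:A} is now \eqref{eq:perturbed}, with
\[
 \cE(\theta):=(\widetilde U-U[\theta])\cdot(Rge_1+\nabla\theta)-E_1(\theta,b[\theta]).\qedhere
\]
\end{proof}

\section{Non-planar solutions of the diffusion couple}\label{sec:couple}

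We return to the physical variables $(t,x)$ and recall the notation \eqref{eq:Ra}.

\begin{theorem}[Spontaneous fingering]\label{thm:couple}
There is an absolute constant $R_*$, and for every $R^*>R_*$ there is $\eps_*\in(0,\frac12)$, with the following property. Let $0<\alpha<\beta<\gamma$, and let $y^\pm\in\cS^\circ$ satisfy
\begin{equation}\label{eq:admissible}
 R_*<\Ra<R^*,\qquad 0<\Delta_u<\eps_*,\qquad 0<\Delta_v<\eps_* .
\end{equation}
Then there are smooth profiles $\overline Y(X_1)$ and $Y(X_1,X_2)$, with bounded derivatives of every order and with values in a compact subset of $\cS^\circ$, such that
\[
 \overline Y(\pm\infty)=y^\pm,\qquad 0\ne Y-\overline Y\in H^2(\R^2).
\]
For every $d\ge2$, the functions
\[
 \overline Y\Bigl(\frac{x_1}{\sqrt t}\Bigr)\qquad\text{and}\qquad
 y^h(t,x):=Y\Bigl(\frac{x_1}{\sqrt t},\frac{x_2-h}{\sqrt t}\Bigr),\quad h\in\R,
\]
are pairwise distinct classical solutions of \eqref{eq:MS} on $(0,\infty)\times\R^d$. Each attains the datum \eqref{eq:step} in $L^p_{\rm loc}$ for every $p<\infty$.
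\end{theorem}

\begin{proof}
Put $R_*:=8R_0$ and $R_1:=8R^*$, with $R_0$ from Proposition~\ref{prop:degree}.

\emph{Step 1: matching the end states.}
Let each entry of $(u_*,v_*,\delta_1,\eta)$ vary within a factor two of the corresponding entry of
\begin{equation}\label{eq:target}
 \Bigl(u_-,\ v_-,\ \frac{\Delta_u}{2\sqrt\pi},\ \frac{\Delta_v}{2\sqrt\pi}\Bigr).
\end{equation}
Set $\eps:=\sqrt{u_*/v_*}$, $\delta:=\eps/\eta$, and $R:=\delta_1/\delta$. Then $R=\delta_1\eta/\eps$ lies in $[\Ra/8,8\Ra]\subset[R_0,R_1]$, and $\delta,\eta\le\eps_*$. For small $\eps_*$, Lemma~\ref{lem:planar} and the scaling \eqref{eq:scaling} give a planar solution with roots $(u_*\bar u,v_*\bar q)$.

Form the vector \eqref{eq:target} from the end states of this solution. It depends continuously on the parameters. By Lemma~\ref{lem:planar}, it equals $(u_*,v_*,\delta_1,\eta)$ up to factors $1+O(\eps_*)$. In logarithmic coordinates we thus have a continuous map on a cube of half-width $\log2$ that differs from the identity by $O(\eps_*)$. By Brouwer's theorem it attains the center of the cube. For these parameters the end states are $(u_\pm,v_\pm)$.

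\emph{Step 2: the non-planar profile.}
Decrease $\eps_*$ so that the Lipschitz constant in Proposition~\ref{prop:reduction} is at most the number $\ell$ of Proposition~\ref{prop:degree}. We obtain a similarity solution $(u,v)$ of \eqref{eq:roots} whose profile differs from the planar one by a nonzero element of $H^2(\R^2)$. Both roots are bounded, and $u$ and $v-u$ have positive lower bounds.

\emph{Step 3: regularity and range.}
For $t\in[\frac12,2]$, the roots are bounded in $H^2$ on unit discs, uniformly in $t$ and in the center. By \eqref{eq:roots}, their time derivatives are bounded in $L^2$ on these discs. Hence the roots are uniformly H\"older continuous in $(t,x)$, and $\nabla u\cdot\nabla v$ is uniformly locally bounded in every $L^p$, $p<\infty$. The principal parts of \eqref{eq:roots} are the scalar operators $\partial_t-v^{-1}\Delta$ and $\partial_t-u^{-1}\Delta$. Interior $L^p$ and Schauder estimates therefore bound all derivatives at $t=1$.

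Each root profile solves a scalar elliptic equation without a zeroth-order term. Its difference from the monotone planar profile tends to zero at infinity. The strong maximum principle gives $u_-\le u\le u_+$ and $v_+\le v\le v_-$. This rectangle is a compact subset of $(\alpha,\beta)\times(\beta,\gamma)$. Formula \eqref{eq:inverse} now defines $\overline Y$ and $Y$, and Proposition~\ref{prop:roots} shows that they yield solutions of \eqref{eq:MS}.

Finally,
\[
 \|Y(\cdot/\sqrt t)-\overline Y(\cdot/\sqrt t)\|_{L^2(\R^2)}=\sqrt t\,\|Y-\overline Y\|_2 ,
\]
so all these bounded solutions have the same initial trace. They are distinct because a nonzero function in $L^2(\R^2)$ is not invariant under any nonzero translation.
\end{proof}

We call $(y^-,y^+)$ a \emph{fingering pair} if \eqref{eq:admissible} holds for some $R^*$. This is an open condition on the end states and the frictions.

\begin{corollary}[Frictions admitting fingering pairs]\label{cor:frictions}
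There is an absolute constant $C_0$ such that fingering pairs exist whenever \eqref{eq:contrast} holds. Moreover, fix $\alpha<\beta$ and $y^-\in\cS^\circ$. For all sufficiently large $\gamma$ there is a fingering pair $(y^-,y^+)$ with $|y^+-y^-|=O(\gamma^{-1/4})$.
\end{corollary}

\begin{proof}
Take $R^*=3R_*$. For the first assertion choose
\[
 u_-=\frac{\alpha+\beta}2,\qquad v_-=\frac\gamma2,\qquad
 \Delta_v=\frac{\eps_*}2,\qquad
 \Delta_u=\frac{16\pi R_*}{\eps_*}\sqrt{\frac{u_-}{v_-}},
\]
so that $\Ra=2R_*$. By \eqref{eq:contrast}, $\sqrt{u_-/v_-}\le\sqrt{2/C_0}\,(\beta-\alpha)/\beta$ and $\gamma\ge C_0\beta$. For large $C_0$ this gives $\Delta_u<\eps_*$, $u_+<\beta$, and $v_+>\beta$.

For the second assertion, note that as $\gamma\to\infty$,
\[
 u_-\to\frac{\alpha y_2^-+\beta y_3^-}{y_2^-+y_3^-}\in(\alpha,\beta),\qquad
 \frac{v_-}\gamma\to y_2^-+y_3^-\in(0,1).
\]
Choose $\Delta_u=\Delta_v=(8\pi R_*)^{1/2}(u_-/v_-)^{1/4}$ and apply \eqref{eq:inverse}.
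\end{proof}

\section{Non-uniqueness on bounded domains}\label{sec:bounded}

Throughout this section, $d\ge2$ and $\Omega\subset\R^d$ is a bounded connected domain of class $C^{2+\alpha_0}$, $0<\alpha_0<1$. We impose $J_i\cdot\nu=0$ on $\partial\Omega$. The solution concept is that of \cite{JS}, in the square-root form of \cite{HJT}.

\begin{definition}[Weak solutions]
A weak solution is a function $y\in C([0,\infty);L^2(\Omega;\overline\cS))$, with fluxes $J_i=\sqrt{y_i}\,m_i$, such that $\nabla\sqrt{y_i}$ and $m_i$ are square integrable on $(0,t)\times\Omega$ for every $t$. The balance laws hold weakly with zero boundary flux, and
\begin{gather}
 2\nabla\sqrt{y_i}=-\sum_{j\ne i}f_{ij}\sqrt{y_j}\bigl(\sqrt{y_j}\,m_i-\sqrt{y_i}\,m_j\bigr),\qquad
 \sum_i\sqrt{y_i}\,m_i=0,\label{eq:weak}\\
 \int_\Omega\sum_iy_i\log y_i\,\Big|_0^t
 +\sum_{i<j}f_{ij}\int_0^t\!\!\int_\Omega\bigl|\sqrt{y_j}\,m_i-\sqrt{y_i}\,m_j\bigr|^2\le0
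 \qquad(t>0).\label{eq:entropy}
\end{gather}
\end{definition}

Call a datum \emph{regular} if it is smooth on $\overline\Omega$, takes values in $\cS^\circ$, and is constant near $\partial\Omega$. We use two known results for $N=3$.
\begin{itemize}
\item[(B)] Every regular datum generates a global strong solution. It is continuous in time with values in $C^1(\overline\Omega)$, strictly positive on $\overline\Omega$, and classical for $t>0$ \cite[Theorem~1.1]{BotheTern}.
\item[(W)] If $\bar y$ is such a solution and $t>0$, there is $C(t,\bar y)$ such that every weak solution satisfies $\|y(t)-\bar y(t)\|_2\le C(t,\bar y)\|y(0)-\bar y(0)\|_2$. This is the relative-entropy estimate of \cite[Theorem~1]{HJT}, since $\bar y$ has a positive lower bound on $[0,t]\times\overline\Omega$.
\end{itemize}

\subsection{A localized relative-entropy estimate}

\begin{lemma}[Exponentially small influence of remote data]\label{lem:local}
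Let $B_\varrho\subset\R^d$ be the ball of radius $\varrho$ about $0$, and let $0<t_0<\varrho^2$. Let $y,\bar y$ be positive classical solutions of \eqref{eq:MS} on $(t_0,\varrho^2]\times\overline B_\varrho$ that are continuous up to $t_0$ and coincide there. Assume that $\bar y_i\ge M^{-1}$ and $|\bar J_i|\le Mt^{-1/2}$. Then
\[
 \int_{B_{\varrho/2}}|y(t)-\bar y(t)|^2\dd x\le Ce^{-\varrho/\sqrt t},\qquad t_0\le t\le\varrho^2,
\]
where $C$ depends only on $M$, $\varrho$, $d$, and the frictions.
\end{lemma}

\begin{proof}
Put $\bar c_i:=\bar J_i/\bar y_i$, $d_i:=J_i/y_i-\bar c_i$, and $D:=\sum_iy_i|d_i|^2$. Let $\sh_i:=y_i\log(y_i/\bar y_i)-y_i+\bar y_i$ and $\sh:=\sum_i\sh_i$. The lower bound for $\bar y$ gives
\[
 \tfrac12|y-\bar y|^2\le\sh\le C,\qquad y_i\log^2(y_i/\bar y_i)\le C\sh .
\]
With $\mathcal G:=\sum_i\bigl(y_id_i\log(y_i/\bar y_i)+\sh_i\bar c_i\bigr)$, the equations yield, as in \cite{HJT},
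\begin{align*}
 \partial_t\sh+\Div\mathcal G&=\sum_iy_id_i\cdot\nabla\log\frac{y_i}{\bar y_i}\\
 &=-\sum_{i<j}f_{ij}y_iy_j|d_i-d_j|^2-\sum_{i\ne j}f_{ij}y_i(y_j-\bar y_j)\,d_i\cdot(\bar c_i-\bar c_j).
\end{align*}
One has $\sum_{i<j}y_iy_j|d_i-d_j|^2=D-|\sum_iy_id_i|^2$ and $\sum_iy_id_i=-\sum_i(y_i-\bar y_i)\bar c_i$. Consequently
\[
 \partial_t\sh+\Div\mathcal G\le-\frac\alpha2D+\frac Ct\sh,\qquad
 |\mathcal G|\le C\sqrt{D\sh}+Ct^{-1/2}\sh .
\]
Set $\zeta:=(\varrho-|x|)/\sqrt t$ and $\chi:=e^\zeta-1$, which vanishes on $\partial B_\varrho$. Young's inequality gives
\begin{align*}
 \frac{\mathrm d}{\mathrm dt}\int_{B_\varrho}\chi^2\sh
 &\le\int_{B_\varrho}\Bigl(2\chi\partial_t\chi+C|\nabla\chi|^2+\frac Ct\chi^2\Bigr)\sh\\
 &\le\frac1t\int_{B_\varrho}e^\zeta\bigl(Ce^\zeta-\zeta(e^\zeta-1)\bigr)\sh .
\end{align*}
The last integrand is nonpositive once $\zeta$ exceeds a constant $\zeta_0$. On the shell $0<\zeta<\zeta_0$, whose measure is at most $C\sqrt t$, it is bounded. Thus the derivative is at most $Ct^{-1/2}$, and $\int\chi^2\sh\le C$ independently of $t_0$. On $B_{\varrho/2}$ one has $\chi^2\ge ce^{\varrho/\sqrt t}$, which proves the lemma.
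\end{proof}

\subsection{Weak solutions with no-flux conditions}

\begin{theorem}[Non-uniqueness of ternary weak solutions]\label{thm:bounded}
Let $(y^-,y^+)$ be a fingering pair, and let $y^0:\Omega\to\overline\cS$ be measurable. Suppose that, after a rigid motion, $y^0$ coincides with \eqref{eq:step} on a ball $B_\varrho\Subset\Omega$. Then $y^0$ generates a continuum of global weak solutions. Each is the limit, in $L^2((0,t)\times\Omega)$ for every $t$, of global strong solutions whose regular data converge to $y^0$ in $L^2(\Omega)$.
\end{theorem}

\begin{proof}
Fix $|h|<\varrho/4$ and let $t_n\downarrow0$. Since $y^h(t_n)\to y^0$ in $L^2(B_\varrho)$, mollification and convex interpolation provide regular data that equal $y^h(t_n)$ on $B_\varrho$ and converge to $y^0$ in $L^2(\Omega)$. Let $y^n$ be the solutions given by (B). Lemma~\ref{lem:local}, with $t_0=t_n$, gives
\begin{equation}\label{eq:close}
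 \int_{B_{\varrho/2}}|y^n(t)-y^h(t+t_n)|^2\dd x\le Ce^{-\varrho/\sqrt{t+t_n}},
 \qquad t+t_n\le\varrho^2,
\end{equation}
with $C$ independent of $n$.

The solutions $y^n$ satisfy \eqref{eq:weak}, and they satisfy \eqref{eq:entropy} with equality. The dissipation density is at least $\alpha\sum_i|m_i^n|^2$. Hence $m_i^n$ and $\nabla\sqrt{y_i^n}$ are bounded in $L^2((0,\infty)\times\Omega)$, and $\partial_ty^n$ is bounded in $L^2(0,\infty;H^1(\Omega)')$. By the Aubin--Lions lemma, a subsequence converges to some $\widetilde y^h$, strongly in $L^2((0,t)\times\Omega)$ and weakly in $L^2(\Omega)$ at every time. We may assume that $m_i^n$ converges weakly.

All products in the equations consist of a bounded, strongly convergent factor and a weakly convergent factor, so they pass to the limit. Inequality \eqref{eq:entropy} follows by weak lower semicontinuity. Continuity into $L^2$ follows from the bounds in $L^2H^1$ and $H^1(H^1)'$. Thus $\widetilde y^h$ is a weak solution with datum $y^0$. By \eqref{eq:close},
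\[
 \int_{B_{\varrho/2}}|\widetilde y^h(t)-y^h(t)|^2\dd x\le Ce^{-\varrho/\sqrt t},\qquad 0<t<\varrho^2 .
\]
For $h\ne h'$, scaling and $0\ne Y-\overline Y\in L^2(\R^2)$ give $\int_{B_{\varrho/2}}|y^h(t)-y^{h'}(t)|^2\dd x\ge ct$ for small $t$. Hence $\widetilde y^h\ne\widetilde y^{h'}$.
\end{proof}

\begin{corollary}[Dense non-uniqueness and generic uniqueness]\label{cor:dense}
Assume \eqref{eq:contrast}. In the complete metric space $L^2(\Omega;\overline\cS)$, the data with a continuum of weak solutions are dense, and the data with exactly one weak solution form a residual set. The solution map of \textup{(B)} has no continuous extension from $L^2(\Omega;\overline\cS)$ to $L^2((0,1)\times\Omega)$.
\end{corollary}

\begin{proof}
Any datum can be replaced on an arbitrarily small ball by a step from Corollary~\ref{cor:frictions}. The first and last assertions thus follow from Theorem~\ref{thm:bounded}.

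Weak solutions exist for all data \cite{JS}. For rational $t>0$ and $k\in\mathbb N$, consider the data for which any two weak solutions differ at time $t$ by at most $1/k$ in $L^2$. By (W), every regular datum is an interior point of this set. Its interior is therefore open and dense. On the intersection of these interiors the weak solution is unique.
\end{proof}

\begin{remark}[Number of species]
For $N=2$, system \eqref{eq:MS} is the heat equation, and weak solutions are unique. For $N\ge4$, a ternary solution extended by zero components solves \eqref{eq:MS}. Non-uniqueness therefore occurs for every friction matrix containing a triple that satisfies \eqref{eq:contrast}.
\end{remark}

\section{Conclusion}

For ideal ternary mixtures with sufficiently different constant frictions, a planar diffusion couple can develop non-planar solutions from exactly planar data. These solutions are smooth and uniformly positive for all positive times. On bounded domains they give rise to weak solutions that satisfy the entropy inequality and are limits of strong solutions, so neither requirement selects the planar one. The global well-posedness of the ternary system for regular data thus does not extend to its natural class of measurable data.

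The constants $R_*$ and $C_0$ have not been evaluated. The disturbance that we construct is very small for large $\Ra$, and its stability is not examined. Positive additive frictions satisfy $\gamma<\alpha+\beta$ and admit no fingering pairs. Uniqueness for discontinuous data in that class, uniqueness in one space dimension, and regularity for general frictions with $N\ge4$ are not addressed here.

\end{document}
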